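# Higher inductive types that are sets without truncation: invertible constructors and non-overlapping equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altenkirch and Scoccola proved a uniqueness principle for the higher inductive type generated by a point and a bi-invertible successor, and deduced that this type is a set. We prove both statements for every higher inductive type built from constructors of arbitrary finite arity, constructors making these invertible in chosen arguments, and a terminating non-overlapping system of equations. The constructors may be indexed by arbitrary sets. The proof is constructive and uses neither truncation constructors nor decidable equality.

## 1. Introduction

We work in homotopy type theory as in [UF], without excluded middle or Whitehead's principle. Choice is used only in the supplementary Proposition 11.

The type $\mathbb Z_b$ is generated by $0$, $\mathsf{succ}$, a left inverse of $\mathsf{succ}$ and a right inverse of $\mathsf{succ}$. The main theorem of Altenkirch and Scoccola [AS, Theorem 2.4] says that a map from $\mathbb Z_b$ to a pointed type with an automorphism is determined by its compatibility with $0$ and $\mathsf{succ}$. They deduce that $\mathbb Z_b$ is a set, which Cavallo had verified earlier. They present this as the first case of a general problem: find presentations that give sets without a truncation constructor.

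### Best previous results

- Kraus and Altenkirch [KA] showed that the free higher group on a set has trivial fundamental groups. Kraus and von Raumer [KR] gave a general rewriting method for such statements. It does not reach the higher path spaces.
- Wärn [Wä] proved that the two inclusions into a pushout of $0$-truncated maps are $0$-truncated. Hence the free higher group on any set is a set, which answers a question left open in [AS]. In terms of constructors, this treats **unary** invertible operations with **no further equations**.
- Altenkirch, Kaposi and Xie [AKX] showed that a syntax of dependent type theory is a set. Their syntax retains truncation constructors.
- In classical homotopy theory, Henry [He], building on Brown [Br], turns a convergent rewriting system for a category into a presentation of it as an $\infty$-category, with higher cells for the overlaps. The operations are again unary. For general arities, Ikebuchi [Ik] constructs homological resolutions.

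### What is new

The theorem of §2 allows **arbitrary finite arities**, **invertibility in several overlapping sets of arguments**, and **recursive equations**, all at once. It controls every homotopy level. It contains the two theorems of [AS] and Wärn's truncation theorem as special cases.

It also shows that the following untruncated types are sets. To my knowledge this was not previously known in homotopy type theory.

- The free quasigroup on any set.
- The free type with an equivalence $X^m\simeq X^n$, for $m,n\ge1$, on any set.
- The type presented by any terminating orthogonal term rewriting system.
- The combinator syntax of Gödel's T with surjective pairing.

The proof uses four earlier ideas. Extending partial algebras freely goes back to Evans [Ev]. Cancelling cells in pairs is Brown's method [Br]. Using pushouts along embeddings in place of case distinctions follows Wärn [Wä]. Lemma 4 is a pointwise form of [AS, Lemma 2.8].

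## 2. Statement

"Or" and "there exists" are propositionally truncated. A finite set is one merely equivalent to some $\{1,\dots,n\}$. We identify tuples of paths with paths of tuples.

### Presentations

Fix a type $I$ of *sorts*. A *context* is a finite set $V$ with a map $s:V\to I$. For a family $X$ over $I$, write $X_v=X_{s(v)}$ and $X^V=\prod_{v:V}X_v$.

A *presentation* consists of symbols and rules.

The *symbols* form a type. Each symbol $e$ has:

- a context $P$ of *ports*;
- a finite set of decidable subsets of $P$, called *keys*, none of which contains another;
- a distinguished key $A$, whose elements are the *inputs*. The other ports are *outputs*.

The intended meaning is that $e$ relates its ports, and that any choice of values on a key extends uniquely to all ports. If $B\ne C$ are keys, then $C\setminus B$ is inhabited.

The symbol contributes a point constructor
$$e_o:H^A\to H_o$$
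for each output $o$. Write $e_A(x):H^P$ for the tuple consisting of $x$ and the $e_o(x)$. For each key $B\neq A$ it also contributes
$$
\begin{aligned}
&g_{B,a},\ h_{B,a}:H^B\to H_a &&(a\in A\setminus B),\\
&\mathsf{sec}_{B,a}(x):\ g_{B,a}(e_A(x)|_B)=x_a &&(a\in A\setminus B,\ x:H^A),\\
&\mathsf{ret}_{B,o}(z):\ e_o(h_B(z))=z_o &&(o\in B\setminus A,\ z:H^B).
\end{aligned}
$$
Here $h_B(z):H^A$ has entries $z_a$ on $A\cap B$ and $h_{B,a}(z)$ elsewhere. These constructors say that, for fixed values on $A\cap B$, the map $H^{A\setminus B}\to H^{B\setminus A}$ given by $e$ is bi-invertible.

A symbol is *plain* if it has one output and $A$ is its only key. A plain symbol is just an ordinary constructor.

For each sort $i$ there is a set of *rules* of sort $i$. A rule $\rho$ has a context $V$ of variables and two terms $l,r$ of sort $i$, built from variables and point constructors. The term $l$ is not a variable, uses only plain symbols, and contains every variable of $V$, possibly more than once. The rule contributes a path constructor
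$$\rho(\sigma):l(\sigma)=r(\sigma)\qquad(\sigma:H^V).$$

An *algebra* is a family of types with all these operations and paths. It is a *set-algebra* if the types are sets.

The *higher inductive type* $H$ is an algebra with the usual induction principle. Suppose a family $D$ over $H$ has operations $\omega^D$ over the point constructors $\omega$, and dependent paths over the path constructors. Then $D$ has a section that commutes with the point constructors. We need no computation rules for paths.

### Rewriting

Introduce an operation $e_{B,p}$ of arity $B$ for each symbol $e$, key $B$ and port $p\notin B$. Read $e_o$ as $e_{A,o}$, and read both $g_{B,a}$ and $h_{B,a}$ as $e_{B,a}$. A *closed term* always means a closed term in these operations.

Write $e_B(z)$ for the $P$-tuple with entries $z_p$ on $B$ and $e_{B,p}(z)$ elsewhere. Reduction $\to$ is generated, at any position, by the rules $l\to r$ and the *cancellations*
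$$e_{C,p}\bigl(e_B(z)|_C\bigr)\to e_B(z)_p\qquad(B\ne C,\ p\notin C).$$
Closed terms modulo the generated equivalence relation, *conversion*, form a set-algebra $M$. The operations descend to the quotient because the arities are finite.

A *pattern* is a proper subterm of the left side of a rule. Two terms of the same sort are *compatible* if one is a variable, or if they have the same head and their corresponding arguments are compatible.

We make three hypotheses.

- **(H1) Set-indexed constructors.** For each sort $i$, the type of pairs $(e,p)$ with $p$ a port of $e$ of sort $i$ is a set.
- **(H2) No overlaps.** Rules of the same sort with compatible left sides are equal. No left side is compatible with a non-variable pattern.
- **(H3) Termination.** For every closed term there exists a number bounding both the lengths of its reduction sequences and the heights of its reducts.

Hypothesis (H1) is automatic if sorts and symbols form sets. Hypothesis (H2) concerns the rules only, and the cancellations may overlap each other. For left-linear rules, (H2) is the usual orthogonality condition.

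Hypothesis (H3) follows from well-foundedness of reduction whenever the one-step reducts of a term can be finitely listed. Under excluded middle they always can, since each position admits at most one contraction (see the proof of Lemma 2). So classically (H3) is ordinary termination.

Cancellations decrease size, because their left side properly contains $e_{B,q}(z)$ for some $q\in C\setminus B$. **If there are no rules, (H2) and (H3) therefore hold automatically.**

### Coherent maps

Let $X$ be a set-algebra and $T$ any algebra. Write $t\sigma\Downarrow x$ if the term $t$ has value $x$ in $X$ under the assignment $\sigma$. A *coherent map* $X\to T$ consists of:

1. maps $m:X_i\to T_i$;
2. a path $\varphi_\omega:mx=\omega^T(mz)$ whenever $\omega$ is a point constructor and $\omega(z)\Downarrow x$;
3. a path $\varphi_u\cdot\alpha^T(m\sigma)=\varphi_v$ whenever $\alpha:u=v$ is a path constructor and $u\sigma\Downarrow x$.

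In (3), the path $\varphi_t:mx=t^T(m\sigma)$ is defined by recursion on $t$. It is reflexivity for a variable, and
$$\varphi_{\omega(t_a)_a}=\varphi_\omega\cdot\mathsf{ap}_{\omega^T}(\varphi_{t_a})_a .$$
Write $\mathrm{Hom}(X,T)$ for the type of coherent maps.

> **Theorem.** Assume (H1)–(H3).
>
> **(a)** Every $H_i$ is a set, and $H$ is isomorphic to the term model $M$.
>
> **(b)** For every algebra $T$, the type $\mathrm{Hom}(H,T)$ is contractible. The components belonging to $g$, $h$, $\mathsf{sec}$ and $\mathsf{ret}$ are uniquely determined by $m$ and the $\varphi_{e_o}$. In particular, if there are no rules, the type
> $$\sum_{m:\prod_i(H_i\to T_i)}\ \prod_{e,o,x}\ m(e_o(x))=e_o^T(mx)$$
> is contractible.
>
> **(c)** Part (a) also holds for the half-adjoint version of $H$. In this version $h$ is replaced by $g$ throughout, and one adds the 2-path constructors
> $$\mathsf{coh}_{B,o}(x):\ \mathsf{ap}_{e_o}(\mathsf{sec}_B(x))=\mathsf{ret}_{B,o}(e_A(x)|_B).$$

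Take one constant, one unary symbol with two singleton keys, and no rules. Then $H=\mathbb Z_b$, and (b) gives [AS, Theorem 2.4]. Part (c) shows that the half-adjoint integers form a set, directly from their induction principle. It avoids the four-dimensional filler discussed in [AS, §6].

We will build $M$ from the empty partial algebra by two kinds of extension, neither of which changes the type of coherent maps into $T$. We then show that a coherent map $M\to H$ has a section.

## 3. Gluing and confluence

The first lemma is a standard fact about pushouts along embeddings. We include a proof.

**Lemma 1.** Let $F_0\subseteq F$ and $X$ be sets, and let $v:F_0\to X$. There are a set $Q\supseteq X$ and a map $[-]:F\to Q$ extending $v$ such that:

1. every element of $Q$ lies in $X$ or has the form $[a]$;
2. $[a]\in X$ implies $a\in F_0$;
3. $[a]=[b]$ implies that $a=b$ or $a,b\in F_0$.

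Any such $Q$ is the homotopy pushout of $X\leftarrow F_0\to F$.

*Proof.* Call two elements of $X+F$ equivalent if they are equal, or if both lie in $X+F_0$ and have the same image in $X$. This is an equivalence relation, and its set quotient has the three properties.

Now let $Q$ have these properties. Over $q:Q$, the fibre of the map from the homotopy pushout is the pushout of the fibres $X_q\leftarrow (F_0)_q\to F_q$. We show that it is contractible. This is a proposition, so we may use the cases in (1).

If $q\in X$, then $X_q$ is contractible and $(F_0)_q\to F_q$ is an equivalence by (2). So the pushout is contractible.

If $q=[a]$, let $\pi$ be the proposition $a\in F_0$. By (2), $X_q\simeq\pi$ and $(F_0)_q\simeq\pi\times F_q$. The fibre is thus the join $\pi*F_q$, which is contractible if $\pi$ holds.

Pushout induction gives the following fact. If a family over a join $\pi*Z$ has contractible fibres whenever $\pi$ holds, then every section over $Z$ extends to $\pi*Z$.

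The join of two propositions is their disjunction [Ri]. So for $b:F_q$, property (3) gives an element of $\pi*(a=b)$. The fact turns it into a path $\mathsf{inr}(a)=\mathsf{inr}(b)$. A second application extends these paths to a contraction of $\pi*F_q$. ∎

**Lemma 2.** Reduction of closed terms is confluent.

*Proof.* By (H3) and Newman's lemma, it suffices to join two one-step reductions. By the critical pair argument [Hu], we may assume that one redex sits at a non-variable position of the other's left side. This case distinction involves only positions, so it is constructive.

By (H2), two rules overlap only when they are the same rule at the same position. The substitutions then agree, since every variable occurs on the left. A rule and a cancellation cannot overlap, because their left sides share no operations.

Suppose two cancellations apply at the same position, so that $w=e_B(z)|_C=e_{B'}(z')|_C$. Choose $q\in C\setminus B$ and $q'\in C\setminus B'$.

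- If $B=B'$, then comparing entries at $q$ gives $z=z'$, and the steps coincide.
- If $B\ne B'$, then $e_{B,q}\neq e_{B',q}$ by (H1). Hence $q\in B'$, and $w_q=z'_q$ is a proper subterm of $w_{q'}$. Symmetrically, $w_{q'}$ is a proper subterm of $w_q$. This is impossible.

Finally, suppose an argument $e_{B,q}(z)$ of $e_{C,p}(e_B(z)|_C)$ is itself a redex, so that $z=e_D(v)|_B$ for a key $D\neq B$. Each entry of $e_B(z)$ then equals, or reduces to, the corresponding entry of $e_D(v)$.

So the result of the outer step reduces to $e_D(v)_p$. The result of the inner step reduces to $e_{C,p}(e_D(v)|_C)$. This term equals $e_D(v)_p$ if $C=D$, and reduces to it otherwise. ∎

## 4. Partial algebras

Consider sets $X_i$ together with a subset $Y_e\subseteq X^P$ for each symbol $e$. The elements of $Y_e$ are called *nodes*.

A *call* is a triple $c=(e,B,z)$ with $B$ a key of $e$ and $z:X^B$. A node $y$ *answers* $c$ if $y|_B=z$. In that case we give $e_{B,p}(z)$ the value $y_p$. This defines $t\sigma\Downarrow x$ by recursion on $t$. A term can have a value only if all its subterms do.

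We call $X$ a *partial algebra* if it satisfies three conditions.

- **(K)** Two nodes of a symbol that agree on a key are equal. Thus values are unique.
- **(R)** For each rule, $l\sigma\Downarrow x$ implies $r\sigma\Downarrow x$.
- **(P)** If two non-variable patterns have the same value under some assignments, then they have the same head, and their corresponding arguments have the same values.

For plain $f$, write a call as $(f,z)$. A *match* of this call is a rule $\rho$ with left side $f(u_a)_a$, together with an assignment $\sigma$ such that $u_a\sigma\Downarrow z_a$ for all $a$. Calls of other symbols have no matches.

**Lemma 3.** In a partial algebra:

1. A call has at most one match.
2. If $f(u_a)_a$ is a pattern and $u_a\sigma\Downarrow z_a$ for all $a$, then $(f,z)$ has no match.
3. If $t$ is closed, $t\Downarrow x$ and $t\to t'$, then $t'\Downarrow x$.

*Proof.* By (P) and induction on terms, two patterns with a common value are compatible. Likewise, the value of a pattern determines the values of its variables. Together with (H2), this gives (1) and (2).

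For (3), it suffices to treat a step at the root. For a rule, every variable occurs in $l$, so the substituted terms have values and (R) applies.

For a cancellation, the left side contains some $e_{B,q}(z)$. Hence the tuple $e_B(z)$ evaluates to a node $y$. The node used at the root agrees with $y$ on $C$, so it equals $y$ by (K). Both sides therefore have value $y_p$. ∎

The left side of $\mathsf{sec}_{B,a}(x)$ has a value exactly when $(e,A,x)$ is answered. The left side of $\mathsf{ret}_{B,o}(z)$ has a value exactly when $(e,B,z)$ is answered. In both cases the right side has the same value, by (K).

Consequently, the definition of $\mathrm{Hom}(X,T)$ applies verbatim to partial algebras. Also, a partial algebra in which every call is answered is a set-algebra.

We now regroup the data of a coherent map by nodes. For $w:T^P$, let $W_e(w)$ be the type of the following data.

- Paths $\varphi_o:w_o=e_o(w|_A)$ for all outputs $o$.
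- For each key $B\ne A$ and each $a\in A\setminus B$, a path $\gamma_a:w_a=g_{B,a}(w|_B)$, with
$$\gamma_a\cdot\mathsf{ap}_{g_{B,a}}(\varphi)\cdot\mathsf{sec}_{B,a}(w|_A)=\mathsf{refl}.$$
- For each key $B\neq A$, paths $\chi_a:w_a=h_{B,a}(w|_B)$ for $a\in A\setminus B$, with
$$\varphi_o\cdot\mathsf{ap}_{e_o}(\chi)\cdot\mathsf{ret}_{B,o}(w|_B)=\mathsf{refl}\qquad(o\in B\setminus A).$$

The tuples $\varphi$ and $\chi$ in these equations are reflexivity on $A\cap B$.

A coherent map $X\to T$ then consists of the map $m$, an element $\psi(y):W_e(my)$ for each node $y$, and one 2-path for each *rule instance*. Here a rule instance is a pair $(\rho,\sigma)$ such that $l\sigma$ has a value.

**Lemma 4.** The projection $W_e(w)\to\prod_o(w_o=e_o(w|_A))$ is an equivalence. For every key $B$ and every $z:T^B$, the type
$$\sum_{w':T^{P\setminus B}}W_e(z,w')$$
is contractible.

*Proof.* Fix $\varphi$. The type of $\gamma_a$ with its equation is contractible, since concatenation with a fixed path is an equivalence.

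For fixed $w|_{A\cap B}$, the map $T^{A\setminus B}\to T^{B\setminus A}$ given by $e$ is an equivalence. So is its action on paths, $\chi\mapsto(\mathsf{ap}_{e_o}\chi)_o$. The type of $\chi$ with its equations is therefore a fibre of an equivalence. This proves the first claim.

It follows that $\sum_wW_e(w)\simeq T^A$. Under this equivalence, projection to $T^B$ becomes $x\mapsto e_A(x)|_B$, which is an equivalence. The displayed type is its fibre over $z$. ∎

## 5. Two extensions

Fix a partial algebra $X$ and an algebra $T$. In both constructions, the nodes of $X$ are called *old*.

### Applying rules

Define $X^\flat$ to have the same elements as $X$. Its nodes are the old nodes, together with $(z,x)\in Y^\flat_f$ whenever, in $X$, the call $(f,z)$ has a match $(\rho,\sigma)$ and $r\sigma\Downarrow x$.

**Lemma 5.** $X^\flat$ is a partial algebra with the same matches as $X$. Restriction $\mathrm{Hom}(X^\flat,T)\to\mathrm{Hom}(X,T)$ is an equivalence.

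*Proof.* We first note:

$(*)$ If $(z,x)\in Y_f^\flat$ and $(f,z)$ has a match $(\rho,\sigma)$ in $X$, then $r\sigma\Downarrow x$ in $X$.

For an old node this is (R). For an added node it follows from uniqueness of matches.

Two nodes answering the same call are both old, or that call has a match. So (K) follows from (K) for $X$ and from $(*)$.

Patterns have the same values in $X^\flat$ as in $X$. Indeed, by induction the arguments of a pattern evaluate in $X$. Its top call then has no match, by Lemma 3(2), so its top node is old. Thus the matches are unchanged and (P) holds. Condition (R) now follows from $(*)$.

For a node $y$ of $X^\flat$, let $\mathsf{old}(y)$ say that $y$ is old. Let $\mathsf{red}(y)$ say that $y$ answers a call with a match. These are propositions, and every node satisfies at least one of them. By Lemma 3(1), the rule instances of $X^\flat$ correspond to the nodes satisfying $\mathsf{red}$. Those of $X$ correspond to the nodes satisfying both.

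Fix $m$, and let $\psi$ range over data on old nodes. Suppose $y=(z,x)$ satisfies $\mathsf{red}$, with match $(\rho,\sigma)$ and left side $f(u_a)_a$. For $d:mx=f^T(mz)$, put
$$Q_y(\psi,d):=\bigl(d\cdot\mathsf{ap}_{f^T}(\varphi_{u_a})_a\cdot\rho^T(m\sigma)=\varphi_r\bigr).$$
The paths $\varphi_{u_a}$ and $\varphi_r$ are computed from $\psi$, because these terms evaluate in $X$. The type $\sum_dQ_y(\psi,d)$ is contractible.

Over $m$, the types $\mathrm{Hom}(X^\flat,T)$ and $\mathrm{Hom}(X,T)$ are respectively equivalent to $\sum_\psi\prod_yL_y$ and $\sum_\psi\prod_yL'_y$. Here $y$ ranges over the nodes of $X^\flat$, and
$$
\begin{aligned}
L_y&=\sum_{d:W_e(my)}\bigl(\mathsf{old}(y)\to d=\psi(y)\bigr)\times\bigl(\mathsf{red}(y)\to Q_y(\psi,d)\bigr),\\
L'_y&=\mathsf{old}(y)\to\mathsf{red}(y)\to Q_y(\psi,\psi(y)).
\end{aligned}
$$
For the first equivalence, contract $\psi$ together with its identification with the restriction of the family $d$. Restriction is induced by the maps $L_y\to L'_y$ that transport along $d=\psi(y)$.

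Being an equivalence is a proposition, so we may argue by cases.

- If $\mathsf{old}(y)$ holds, contract $d$ to $\psi(y)$. The map becomes the identity.
- If $\mathsf{red}(y)$ holds, contract $\sum_dQ_y(\psi,d)$ to its centre $(d_0,q_0)$. The map becomes postcomposition with the equivalence $(d_0=\psi(y))\to Q_y(\psi,\psi(y))$. ∎

### Adding free values

Call $c$ *free* if the following implication holds: if $c$ has a match, then $c$ is answered. Answered calls are free, and so are calls without a match. We never decide which case occurs.

Let $F_i$ consist of the pairs $(c,p)$, where $c=(e,B,z)$ is free and $p\notin B$ is a port of sort $i$. By (H1), this is a set. Also by (H1), for a fixed symbol and port, $(c,p)=(c',p)$ implies $c=c'$.

Let $F_{0,i}$ be the subset where $c$ is answered. Map it to $X_i$ by sending $(c,p)$ to $y_p$, where $y$ answers $c$. Let $X_i^\sharp$ be the pushout given by Lemma 1.

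For a free call $c=(e,B,z)$, let $\hat c$ be the tuple with entries $z_p$ on $B$ and $[c,p]$ elsewhere. The nodes of $X^\sharp$ are the tuples $\hat c$. If $y$ answers $c$ in $X$, then $\hat c=y$. Hence all old nodes remain nodes.

**Lemma 6.** $X^\sharp$ is a partial algebra. Restriction $\mathrm{Hom}(X^\sharp,T)\to\mathrm{Hom}(X,T)$ is an equivalence.

*Proof.* In this proof, "answered" means answered in $X$. Lemma 1 gives two facts.

- (i) If $[c,p]\in X$, then $c$ is answered.
- (ii) If $[c,p]=[c',p']$, then $(c,p)=(c',p')$ or both calls are answered.

*Condition (K).* Let $c=(e,B,z)$ and $c'=(e,B',z')$ be free, and suppose $\hat c|_C=\hat c'|_C$ for a key $C$. If $B=B'=C$, then $c=c'$.

Otherwise we may assume $C\ne B$, and we choose $p\in C\setminus B$. Apply (i) if $p\in B'$, and (ii) if $p\notin B'$. We find that $c=c'$, in which case we are done, or that $c$ is answered.

In the latter case $\hat c$ is old, so $\hat c'|_C$ lies in $X$. If $B'=C$, then $\hat c$ answers $c'$. If $B'\ne C$, then (i), applied at a port in $C\setminus B'$, shows that $c'$ is answered. So both nodes are old, and (K) for $X$ applies.

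*Conditions (P) and (R).* If a term in plain symbols has its value in $X$, then its entire evaluation takes place in $X$. Indeed, its top node is old by (i), and we continue inductively with its arguments.

Suppose two non-variable patterns have a common value. By (ii), their top calls are equal, or both are answered. The first case is the conclusion of (P). In the second case both evaluations take place in $X$, where (P) holds.

Suppose $l\sigma\Downarrow x$ in $X^\sharp$, with top node $\hat c$ for a free call $c=(f,z)$. The arguments have values $z_a\in X$, so they evaluate in $X$ and give a match of $c$. Since $c$ is free, it is answered. Thus $l\sigma\Downarrow x$ already holds in $X$. This proves (R), and shows that there are no new rule instances.

*The nodes form a pushout.* Fix $e$, and let $c=(e,B,z)$ and $c'=(e,B',z')$ be free. If $\hat c$ is old, then it answers $c$.

Suppose $\hat c=\hat c'$. If $B=B'$, then $c=c'$. If $B\ne B'$, apply (i) at ports in $B'\setminus B$ and $B\setminus B'$ to see that both calls are answered. By Lemma 1, $Y_e^\sharp$ is therefore the homotopy pushout of
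$$Y_e\leftarrow\{\text{answered calls of }e\}\to\{\text{free calls of }e\}.$$

*Coherent maps.* There are no new rule instances, and both sides of each old instance evaluate in $X$. So it suffices to show that each pair $(m,\psi)$ on $X$ has a contractible type of extensions.

Use the pushout defining $X^\sharp$. An extension $m'$ of $m$ amounts to the following data for each free call $c=(e,B,z)$:

- a tuple $w_c:T^{P\setminus B}$;
- if $y$ answers $c$, a path $\varepsilon_c:w_c=my|_{P\setminus B}$.

Then $m'\hat c=(mz,w_c)$, and $m'$ sends the identification $\hat c=y$ to $(\mathsf{refl},\varepsilon_c)$.

Next use the pushout describing $Y_e^\sharp$. An extension of $\psi$ amounts to the following data for each $c$:

- an element $d_c:W_e(mz,w_c)$;
- if $y$ answers $c$, a path from $d_c$ to $\psi(y)$ over $\varepsilon_c$.

Put $S_c=\sum_{w}W_e(mz,w)$. The type of extensions is thus
$$\prod_{c\text{ free}}\ \sum_{s:S_c}\ \prod_{y\text{ answers }c}\ s=\bigl(my|_{P\setminus B},\psi(y)\bigr).$$
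Each $S_c$ is contractible by Lemma 4. So are its identity types, and hence so is the whole type. ∎

## 6. The colimit is the term model

Let $X_0$ have no elements and no nodes, and put $X_{n+1}=(X_n^\flat)^\sharp$. From now on the subscript denotes the stage. Let $N$ be the sortwise sequential colimit. Its nodes are those occurring at some stage.

Identity types commute with sequential colimits [SDR]. Hence the sorts of $N$ are sets, and each stage embeds in $N$. Conditions (K), (R) and (P) pass to $N$, since each evaluation involves finitely many elements and nodes.

**Proposition 7.** For every algebra $T$, the types $\mathrm{Hom}(X_n,T)$ and $\mathrm{Hom}(N,T)$ are contractible.

*Proof.* For $X_0$ there are no data to give. Lemmas 5 and 6 then give the result for every $X_n$.

The elements, nodes and rule instances of $N$ are increasing unions of those of the $X_n$. An increasing union of subtypes is their sequential colimit, because a sequential colimit of propositions is a proposition.

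The three components of a coherent map are dependent functions on these three index types. At an index belonging to $X_n$, the required type depends only on the restriction of the earlier components to $X_n$.

Dependent functions on a colimit form the limit of the dependent functions on its stages, and limits commute with $\Sigma$-types. Applying this to the three components in turn gives
$$\mathrm{Hom}(N,T)\simeq\lim_n\mathrm{Hom}(X_n,T).$$
A limit of contractible types is contractible. ∎

Take $T=M$. The coherent map $m:N\to M$ sends a node $y$ to $e_A(my|_A)$. By the cancellations, $my_p=e_{B,p}(my|_B)$ for every key $B$ and every $p\notin B$. By induction, $m$ sends the value of a closed term to the class of that term. In particular:

$(\dagger)$ Closed terms with the same value are convertible.

Also, every element of $X_n$ is the value in $X_n$ of some closed term. This follows by induction on $n$, since $[c,p]$ is the value of $e_{B,p}(z)$ for $c=(e,B,z)$.

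**Lemma 8.** Let $t_a$ be closed terms with values $z_a$ in $X_n$. Suppose $(f,z)$ has a match $(\rho,\sigma)$ in $X_n$, with left side $f(u_a)_a$. Then there is a closed substitution $\theta$ with $t_a\to^*u_a\theta$ for all $a$.

*Proof.* Choose closed terms $\theta_0(v)$ with values $\sigma(v)$. There are only finitely many choices to make. By $(\dagger)$ and Lemma 2, the terms $t_a$ and $u_a\theta_0$ have a common reduct.

No step can occur at a non-variable position of $u_a$, whatever terms stand at its variable positions. Rules are excluded by (H2), and cancellations are excluded because the symbols are plain. So the common reduct is $u_a$ with each occurrence of a variable $v$ replaced by a reduct of $\theta_0(v)$.

By confluence, the finitely many reducts of $\theta_0(v)$ that occur, over all $a$, have a common reduct. Take it as $\theta(v)$. ∎

**Proposition 9.** Every call of $N$ is answered, and $N\to M$ is an isomorphism of set-algebras.

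*Proof.* Give constants height $1$, and fix a number $\ell$. We prove the following by lexicographic induction on $(k,j)$.

> Let $t$ be a closed term of height at most $j$. Suppose its reduction sequences have at most $k$ steps, and all terms in them have height at most $\ell$. Then $t$ has a value in $X_{k\ell+j}$.

Put $n=k\ell+j-1$. The arguments of $t$ satisfy the same bounds and have smaller height. So they have values $z$ in $X_n$, and these determine the top call $c$ of $t$. It suffices to show that $c$ is free in $X_n^\flat$, since it is then answered in $X_{n+1}$.

Suppose, then, that $c$ has a match with rule $\rho$. By Lemma 5 this is a match in $X_n$. Lemma 8 gives
$$t\to^*l\theta\to r\theta.$$
Hence $k\ge1$. The term $r\theta$ has height at most $\ell$, and its reduction sequences have at most $k-1$ steps. By induction it has a value in $X_{k\ell}\subseteq X_n$.

By Lemma 3(3), $u_a\theta\Downarrow z_a$ in $X_n$. The values of $\theta$ therefore form a match of $c$ whose right side has a value. So $c$ is answered in $X_n^\flat$. This shows that $c$ is free and completes the induction.

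By (H3), every closed term now has a value in $N$. Every element of $N$ is such a value, so every call of a plain symbol is answered. Any other call is free, and so is answered at the next stage.

The map $N\to M$ is surjective because every closed term has a value. It is injective because every element is a value and, by Lemma 3(3), convertible terms have equal values. ∎

## 7. Proof of the theorem

The next lemma holds for any point constructors and any path constructors between terms.

**Lemma 10.** Let $X$ be a set-algebra and $m:X\to H$ a coherent map. Then there is a map $q:H\to X$ that preserves the point constructors and satisfies $m\circ q=\mathrm{id}$.

*Proof.* We apply induction to the family of fibres
$$D(x)=\sum_{n:X_i}mn=x\qquad(x:H_i).$$
For a point constructor $\omega$, define
$$\omega^D\bigl((n_a,\eta_a)_a\bigr)=\bigl(\omega^X(n),\ \varphi_\omega\cdot\mathsf{ap}_{\omega^H}(\eta)\bigr).$$
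Induction on terms and functoriality of $\mathsf{ap}$ give
$$t^D\bigl((n_v,\eta_v)_v\bigr)=\bigl(t^X(n),\ \varphi_t\cdot\mathsf{ap}_{t^H}(\eta)\bigr).$$

For a path constructor $\alpha:u=v$, we need a path from $u^D$ to $v^D$ over $\alpha^H(\sigma)$. By path induction on $\eta:mn=\sigma$, we may assume that $\sigma$ is $mn$ and $\eta$ is reflexivity. Transport in $D$ is concatenation, so the goal is
$$\bigl(u^X(n),\ \varphi_u\cdot\alpha^H(mn)\bigr)=\bigl(v^X(n),\ \varphi_v\bigr).$$
The first components agree because $X$ is an algebra. Over that identification, the second components agree by item (3) in the definition of a coherent map.

The resulting section of $D$ consists of $q$ and a homotopy $m\circ q=\mathrm{id}$. ∎

**Proof of (a).** By Propositions 7 and 9, $N$ is a set-algebra with a coherent map $m:N\to H$. Lemma 10 gives $q$ with $m\circ q=\mathrm{id}$.

The map $q\circ m:N\to N$ preserves the point constructors, and it is coherent because $N$ consists of sets. By Proposition 7 it is the identity. Hence $H\cong N\cong M$.

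**Proof of (b).** Combine (a), Proposition 7 and the first claim of Lemma 4.

**Proof of (c).** Replacing $h$ by $g$ in the rules changes neither the hypotheses nor $N$. The half-adjoint type $H'$ is an algebra with $h:=g$, so there is a coherent map $m:N\to H'$.

The proof of Lemma 10 equips the fibres $D$ of $m$ with the induction data for $e_o$, $g$, $\mathsf{sec}$ and the rules. It remains to supply the data for $\mathsf{ret}$ and $\mathsf{coh}$, using this same $g^D$.

Fix $e$, a key $B\ne A$, and the arguments in $A\cap B$ together with their elements of $D$. We obtain:

- a half-adjoint equivalence $k:(H')^{A\setminus B}\to(H')^{B\setminus A}$;
- a map of families $k^D$ over $k$;
- a dependent left inverse $(g^D,\mathsf{sec}^D)$ of $k^D$ over $(g,\mathsf{sec})$.

On total spaces, $k^D$ is the bijection $N^{A\setminus B}\to N^{B\setminus A}$ given by $e$. Since $k$ is an equivalence, $k^D$ is a fibrewise equivalence.

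In any such situation, the dependent left inverse extends to a dependent half-adjoint structure. To see this, use univalence and the fact that being a half-adjoint equivalence is a proposition [UF, Theorem 4.2.13]. They let us assume that $k$ is the identity with its trivial structure. Dependent structures are then just fibrewise structures.

Each $k^D_x$ has a half-adjoint structure. Its underlying left inverse equals the given one, because the left inverses of an equivalence form a contractible type [UF, Lemma 4.2.9]. Transport along this equality gives the required data.

Induction now gives a section of $D$, and we conclude as in (a). ∎

## 8. Consequences and limits

### Invertible operations of any arity

Take one sort, constants indexed by any set, any set of further symbols, and no rules. All three hypotheses hold. So each of the following untruncated free structures is a set and satisfies the uniqueness principle (b).

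| Structure | Ports of a symbol | Keys |
|---|---|---|
| A set-indexed family of automorphisms | $2$ | both singletons |
| An equivalence $X^m\simeq X^n$, with $m,n\ge1$ | $m+n$ | the first $m$ ports; the last $n$ ports |
| A quasigroup: $x\cdot-$ and $-\cdot y$ are equivalences | $3$ | all $2$-element subsets |
| An $n$-ary quasigroup | $n+1$ | all $n$-element subsets |

The first row includes $\mathbb Z_b$ and the free higher group on a set.

### Wärn's truncation theorem

Let $U\xleftarrow{a}E\xrightarrow{b}V$ be $0$-truncated maps of arbitrary types, with pushout $Z$. Take $I=U+V$. For each $e:E$, take an invertible unary symbol from sort $a(e)$ to sort $b(e)$. For each $u:U$, take a constant of sort $u$.

The ports of sort $u$ form $\mathrm{fib}_a(u)+1$, and those of sort $v$ form $\mathrm{fib}_b(v)$. So (H1) holds.

By univalence, an algebra is a family over $Z$ with a section over $U$. By Proposition 7 and Lemma 4, $N$ is the initial such family. The family of fibres of $U\to Z$ has the same universal property, so these fibres are sets. The same argument applies to $V\to Z$.

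### Equations with undecidable matching

For any set $G$, take constants and unary constructors $\mathsf{push}_g$ and $\mathsf{pop}_g$, all indexed by $g:G$. Add a constant $\mathsf{true}$ and a binary constructor $\mathsf{eq}$. Impose
$$\mathsf{pop}_g(\mathsf{push}_g(x))=x,\qquad \mathsf{eq}(x,x)=\mathsf{true}.$$
These rules do not overlap, and they decrease size. So the type is a set, even though deciding whether a term is reducible would decide equality in $G$.

### An untruncated syntax

Let the sorts be the simple types built from $\mathsf{Nat}$ and finitely many base types using $\to$ and $\times$. As plain symbols, take application and the typed constants $0,\mathsf{suc},\mathsf K,\mathsf S,\mathsf R,\mathsf P,\mathsf P_1,\mathsf P_2$. Take invertible symbols
$$\mathsf{pair}:H_\tau\times H_{\tau'}\simeq H_{\tau\times\tau'},$$
with left inverse $(g_1,g_2)$. The rules are
$$
\begin{gathered}
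\mathsf Kxy=x,\qquad \mathsf Sxyz=xz(yz),\qquad \mathsf Pxy=\mathsf{pair}(x,y),\qquad \mathsf P_kz=g_k(z),\\
\mathsf Rxy0=x,\qquad \mathsf Rxy(\mathsf{suc}\,n)=yn(\mathsf Rxyn).
\end{gathered}
$$

The non-variable patterns are $0$, $\mathsf{suc}$, $\mathsf{suc}\,n$, and combinators applied to too few arguments. The two left sides for $\mathsf R$ are incompatible. So (H2) holds.

Translate the combinators into $\lambda$-terms. Reduction is then well-founded by Tait's computability proof of strong normalisation for T with products [GLT, Chapters 6–7]. Surjective pairing adds one case to the pairing lemma of that proof, namely $g_k(\mathsf{pair}(g_1t,g_2t))\to g_kt$. Its result is already obtained by a projection step. One-step reducts can be listed, so (H3) holds.

This syntax is therefore a set. Since it has no truncation constructor, its recursor can interpret the base types as arbitrary types. This is the combination that [AS] seek for syntax, obtained here in the simply typed combinator case.

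### None of the hypotheses can be dropped

- Without (H1), constants indexed by the circle generate the circle.
- Without (H2), two constants $a,b$ with two rules $a=b$ generate the circle.
- Without (H3), one constant $a$ with the rule $a=a$ generates the circle.

Each example satisfies the other two hypotheses.

### Arbitrary equations

Under choice, Lemma 10 also gives an exact criterion with no rewriting hypotheses.

**Proposition 11.** Assume that every family of merely inhabited types over a set merely has a section. Let $H$ be a higher inductive type with a set of sorts, a set of finitary point constructors, and any set of path constructors between terms in finite contexts. Then all $H_i$ are sets if and only if all their fundamental groups are trivial.

*Proof.* Sets have trivial fundamental groups. Conversely, $\|H\|_0$ is a set-algebra, because truncation preserves finite products. The conclusion is a proposition, so we may make choices.

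Choose a section $m$ of $H\to\|H\|_0$. The points $m(\omega z)$ and $\omega(mz)$ lie in the same component, so we can choose the paths $\varphi_\omega$. The required 2-paths merely exist, since the fundamental groups are trivial, so we can choose them too. By Lemma 10, each $H_i$ is a retract of a set. ∎

The main theorem does not cover overlapping rules with higher coherence constructors, or inductive-inductive types such as the syntax of dependent type theory. The proofs have not been machine-checked.
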